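\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\carea}{c_{\mathrm{area}}}

\begin{document}

\title[Square-tiled surfaces in nonvarying strata]
{Hilbert schemes, hook lengths and the number of square-tiled surfaces in nonvarying strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A connected cover of a torus, branched over one point, is a square-tiled surface. If its ramification indices are $k_1,\dots,k_r\ge 2$, it lies in the stratum $\HH(k_1-1,\dots,k_r-1)$ of abelian differentials. The growth of the number of such covers gives the Masur--Veech volume of the stratum, and a weighted count gives its area Siegel--Veech constant. Eskin and Okounkov \cite{E-O} showed that the generating series of the first count is a quasimodular form, and Chen, M\"oller and Zagier \cite{C-M-Z} did the same for the second. These results allow one to compute the series of any given stratum, but they do not give the numbers in closed form. In genus $2$ closed formulas were found by Eskin, Masur and Schmoll \cite{E-M-S}.

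The two strata of genus $2$ are also \emph{nonvarying}: all their Teichm\"uller curves have the same sum of Lyapunov exponents \cite{B}. Following numerical observations of Kontsevich and Zorich, Chen and M\"oller \cite{C-M} and Yu and Zuo \cite{Y-Z} proved this property for a list of further strata and components of low genus. The connected strata so obtained are
\begin{equation}\label{seven}
\HH(2),\ \HH(1,1),\ \HH(3,1),\ \HH(2,1,1),\ \HH(5,1),\ \HH(3,2,1),\ \HH(5,3).
\end{equation}
In the other direction, the preprint \cite{NV} uses torus covers to detect varying strata.

In this paper we solve the counting problem in closed form for all the strata \eqref{seven}, in every degree and for every distribution of the ramification over the branch points. Let $D$ be the set of positive integers dividing at least one $k_i$, and let $g\ge2$ be the genus. One always has $|D|\le g$, and it turns out that equality holds precisely for the strata \eqref{seven}. We show that for these the number of connected square-tiled surfaces with $n$ squares, weighted by automorphisms, is
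$$
\prod_{d\in D,\ d>1}\frac{d^2}{d^2-1}\ \sum_{uv=n}\frac1u\,f_\mu(v^u).
$$
Here $\mu$ is the cycle type of the monodromy around the branch point, and $f_\mu(v^u)$ is the central character of the rectangular partition with $u$ rows of length $v$, an explicit polynomial in $u$ and $v$. For the volume and the Siegel--Veech constant we get
$$
\Vol=\frac{2\,\zeta(2g)}{k_1\cdots k_r}\prod_{d\in D,\ d>1}\frac{d^2}{d^2-1},
\qquad
\frac{\pi^2}{3}\,\carea=\sum_{d\in D}\frac1{d^2}.
$$

These formulas come from a theorem which holds for all strata. By the Bott residue formula, the Frobenius formula for the number of torus covers is an equivariant integral of the top Chern class of the Hilbert scheme $\Hilb^n(\C^2)$. We replace the top Chern class by the Chern polynomial and take the connected part. This attaches a polynomial $P(x)$ to every ramification profile. Its first two coefficients are the number of covers and their Siegel--Veech weighted number. We prove that its degree is at most $g$, that it vanishes at $x=-d^2$ for all $d\in D$, and that $P'(-1)$ is a sum over rectangles (theorem \ref{main}). If $|D|=g$, these properties determine $P$.

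In the unramified case $P$ is given by the formula of Nekrasov and Okounkov \cite{N-O}; see also \cite{C-O}. The interpretation of the linear coefficient is due to \cite{C-M-Z}. The degree bound is related to the universal formulas of \cite{B-N}, and Wang and Zhou prove a bound of the same kind for correlators of Chern characters in \cite[Theorem 1.7]{W-Z}. To our knowledge the zeros of $P$, the value $P'(-1)$ and the resulting formulas are new. The individual volumes and Siegel--Veech constants of the strata \eqref{seven} were known.

Finally we turn to the other strata. If $|D|=g-1$, which happens for some strata up to genus $7$, we obtain in each degree a linear relation between the two counts. It expresses the Siegel--Veech constant through the volume, and for four disconnected strata it separates the two components. For an arbitrary stratum we do not obtain a closed formula. We only show that Young diagrams with at most $g-|D|+1$ corners suffice to compute both counts. Our results concern all covers of a given degree together, so they do not prove that individual Teichm\"uller curves have equal sums of exponents.

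\section{Background material}

\begin{nota}
For a partition $\lambda$ of $n$ let $\chi^\lambda$ be the irreducible character of $\Sy_n$ and $\dim\lambda$ its degree. We write $\prod_{h\in\lambda}$ and $\sum_{h\in\lambda}$ for products and sums over the $n$ hook lengths of $\lambda$. Thus $\prod_{h\in\lambda}h=n!/\dim\lambda$. The content of the box in row $i$ and column $j$ is $j-i$. For a partition $\mu$ of $n$ let $C_\mu\in\Q[\Sy_n]$ be the sum of all permutations of cycle type $\mu$, and let $f_\mu(\lambda)$ be the scalar by which it acts on the representation $\lambda$.

A \emph{profile} of degree $n\ge1$ is a tuple $\Pi=(\mu^1,\dots,\mu^s)$ of $s\ge1$ partitions of $n$. We put $C_\Pi:=\prod_jC_{\mu^j}$ and $f_\Pi:=\prod_jf_{\mu^j}$. Let $\kappa=(k_1,\dots,k_r)$ be the list of all parts $\ge2$ of all the $\mu^j$, and define $g$ by
$$2g-2=\sum_i(k_i-1).$$
We call $\Pi$ \emph{even} if $g$ is an integer. Let $D$ be the set consisting of $1$ and all positive divisors of the $k_i$. We put
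$$
\delta:=g-|D|,\qquad
\rho:=\prod_{d\in D,\ d>1}\frac{d^2}{d^2-1},\qquad
\theta:=\sum_{d\in D}\frac1{d^2}.
$$
These depend only on $\kappa$. Finally let
$$R_\Pi:=\sum_{uv=n}\frac1u\,f_\Pi(v^u).$$
\end{nota}

\subsection{Torus covers}
A \emph{Hurwitz tuple} of profile $\Pi$ is a tuple $(\alpha,\beta,\gamma_1,\dots,\gamma_s)$ in $\Sy_n$ such that $\gamma_j$ has cycle type $\mu^j$ and $[\alpha,\beta]\gamma_1\cdots\gamma_s=1$. It defines a cover of the torus, which is connected if and only if the tuple is transitive. In that case the cover has genus $g$ and lies in the stratum $\HH_\kappa:=\HH(k_1-1,\dots,k_r-1)$. Let $m_k(\alpha)$ be the number of $k$-cycles of $\alpha$.

\begin{defn}
With the outer sums running over the transitive Hurwitz tuples of profile $\Pi$, we put
$$
N_\Pi:=\frac1{n!}\sum 1,\qquad S_\Pi:=\frac1{n!}\sum\ \sum_{k\ge1}\frac{m_k(\alpha)}k .
$$
Let $K:=\sum k_i$. If $s=1$ and $\mu^1=(\kappa,1^{n-K})$, we write $N_\kappa(n)$, $S_\kappa(n)$ and $R_\kappa(n)$ for $N_\Pi$, $S_\Pi$ and $R_\Pi$.
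\end{defn}

So $N_\Pi$ counts connected covers, each weighted by the inverse of its number of automorphisms. For $g\ge2$ the stratum $\HH_\kappa$ has complex dimension $K+1$. Let $\Aut\kappa$ be the group permuting equal entries of $\kappa$. In the normalization of \cite{E-K-Z}, with labelled zeros, we have
\begin{align}
\Vol\HH_\kappa&=2(K+1)\,|\Aut\kappa|\lim_{M\to\infty}M^{-K-1}\sum_{n=K}^MN_\kappa(n),\label{vol}\\
\frac{\pi^2}3\,\carea(\HH_\kappa)&=\lim_{M\to\infty}\ \sum_{n=K}^MS_\kappa(n)\Big/\sum_{n=K}^MN_\kappa(n)\label{sv}
\end{align}
(see \cite{E-O} and \cite[Proposition 17.1]{C-M-Z}). By \cite{E-K-Z}, the sum of the Lyapunov exponents of a connected stratum or of a Teichm\"uller curve is
\begin{equation}\label{ekz}
L=\frac1{12}\sum_i\Big(k_i-\frac1{k_i}\Big)+\frac{\pi^2}3\,\carea .
\end{equation}
For the Teichm\"uller curve of a square-tiled surface the last term is the average of $\sum_km_k(\alpha)/k$ over its $SL_2(\Z)$-orbit.

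\subsection{Characters of the symmetric group}
Let $\tau:\Q[\Sy_n]\to\Q$ be the coefficient of the identity, so that $\tau=\frac1{n!}\sum_\lambda\dim\lambda\cdot\chi^\lambda$. If a central element $C$ acts on $\lambda$ by $C(\lambda)$, then
\begin{equation}\label{trace}
\frac{\tau(C)}{n!}=\sum_{\lambda\vdash n}C(\lambda)\prod_{h\in\lambda}h^{-2}.
\end{equation}
We will use the following standard facts; for (a) and (b) see \cite[Chapter 2]{J-K}.

\smallskip\noindent
(a) (Murnaghan--Nakayama.) Let $\alpha$ be the disjoint product of a $k$-cycle and $\alpha'\in\Sy_{n-k}$. Then $\chi^\lambda(\alpha)=\sum_\nu\pm\chi^\nu(\alpha')$, with signs independent of $\alpha'$. The partitions $\nu$ are distinct, and there is one for each hook of length $k$ in $\lambda$.

\smallskip\noindent
(b) If some hook length of $\lambda$ is divisible by $d$, then $d$ is a hook length of $\lambda$.

\smallskip\noindent
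(c) (Jucys \cite{J}.) The elements $J_i:=\sum_{j<i}(j\ i)$, $1\le i\le n$, commute. A symmetric polynomial in them is central, and it acts on $\lambda$ by its value at the contents of $\lambda$.

\smallskip\noindent
(d) (Stanley \cite{St}.) Let $\gamma\in\Sy_K$ have cycle type $\kappa$, let $\ell(\cdot)$ denote the number of cycles, and let $n=uv\ge K$. Then
\begin{equation}\label{stanley}
f_{(\kappa,1^{n-K})}(v^u)=\frac{(-1)^K}{|\Aut\kappa|\,k_1\cdots k_r}
\sum_{\substack{\xi,\eta\in\Sy_K\\ \xi\eta=\gamma}}u^{\ell(\xi)}(-v)^{\ell(\eta)}.
\end{equation}

\subsection{The Hilbert scheme and Bott's formula}
Let $\C^*$ act on $\C^2$ with weights $1$ and $-1$. The fixed points on $\Hilb^n(\C^2)$ are the monomial ideals, indexed by the partitions $\lambda$ of $n$. Let $c_1,\dots,c_n$ be the contents of $\lambda$, and put $V(z):=\sum_iz^{c_i}$. The character of the tangent space at $\lambda$ can be written in two ways:
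\begin{equation}\label{tangent}
\sum_{h\in\lambda}(z^h+z^{-h})=V(z)+V(z^{-1})+(z-2+z^{-1})\,V(z)V(z^{-1}).
\end{equation}
The weights were determined by Ellingsrud and Str\o mme \cite{E-S}. The identity \eqref{tangent} is the rank one case, with $t_1t_2=1$, of the computation proving \cite[Theorem 2.11]{N-Y}.

Write $H^*_{\C^*}(pt)=\Q[t]$. By \cite{V}, a suitably normalized Nakajima class $[\mu]$ restricts to $f_\mu(\lambda)t^{n-\ell(\mu)}$ at the fixed point $\lambda$, where $\ell(\mu)$ is the number of parts. Equivariant integrals over $\Hilb^n(\C^2)$ are given by the Bott residue formula \cite{A-B}. With $T$ the tangent bundle, it yields at $t=1$
\begin{equation}\label{bott}
\sum_{k=0}^n(-x)^k\int_{\Hilb^n(\C^2)}c_{2n-2k}(T)\,[\mu^1]\cdots[\mu^s]
=\sum_{\lambda\vdash n}f_\Pi(\lambda)\prod_{h\in\lambda}\Big(1+\frac x{h^2}\Big).
\end{equation}
We denote the right hand side by $Z_\Pi(x)$. The proofs below use only this expression and \eqref{tangent}.

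\section{The connected part of the Chern polynomial}

We fix $s\ge1$ and variables $p_{j,k}$ for $1\le j\le s$ and $k\ge1$. For a profile $\Pi$ let $p_\Pi:=\prod_j\prod_ip_{j,\mu^j_i}$.

\begin{defn}
We define polynomials $P_\Pi\in\Q[x]$ by
$$
Z(x):=1+\sum_\Pi Z_\Pi(x)\,p_\Pi,\qquad \log Z(x)=\sum_\Pi P_\Pi(x)\,p_\Pi,
$$
where $\Pi$ runs through the profiles of all degrees.
\end{defn}

The aim of this section is the following result.

\begin{thm}\label{main}
Let $\Pi$ be an even profile. Then
\begin{enumerate}
\item $P_\Pi$ has degree at most $g$;
\item $P_\Pi(0)=N_\Pi$ and $P_\Pi'(0)=S_\Pi$;
\item $P_\Pi(-d^2)=0$ for all $d\in D$;
\item $P_\Pi'(-1)=R_\Pi$.
\end{enumerate}
\end{thm}

\subsection{The Chern polynomial in the group algebra}
Let $a$ be a variable. We put $G(y):=1+ay^2$ and
$$
F(y):=\frac{G(y+1)G(y-1)}{G(y)^2}-1=\frac{2a+a^2-2a^2y^2}{(1+ay^2)^2}\in\Z[y][[a]].
$$
Note that $F$ is even in $y$, and that every monomial $a^ky^m$ of $F$ satisfies $2k\ge m+2$.

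\begin{lem}\label{central}
The element
$$
E_n:=\prod_{i=1}^nG(1)G(J_i)\prod_{1\le i<j\le n}\big(1+F(J_i-J_j)\big)\in\Q[\Sy_n][[a]]
$$
is central and acts on $\lambda$ by $\prod_{h\in\lambda}G(h)$.
\end{lem}

\begin{proof}
The assignment $z^j\mapsto G(j)$ defines a homomorphism from the additive group $\Z[z,z^{-1}]$ to the multiplicative group $1+a\Q[[a]]$. We apply it to \eqref{tangent} and obtain
$$
\prod_{h\in\lambda}G(h)^2=\prod_iG(c_i)^2\prod_{i,j}\big(1+F(c_i-c_j)\big).
$$
A factor with $i=j$ equals $G(1)^2$, and the factors for $(i,j)$ and $(j,i)$ agree. Square roots in $1+a\Q[[a]]$ are unique, so
$$
\prod_{h\in\lambda}G(h)=\prod_iG(1)G(c_i)\prod_{i<j}\big(1+F(c_i-c_j)\big).
$$
On the right, the coefficient of each power of $a$ is a symmetric polynomial in the $c_i$. The lemma now follows from (c).
\end{proof}

\begin{defn}
Let $I$ be a finite totally ordered set. A sequence $t_1,\dots,t_m$ of transpositions of $I$ is \emph{monotone} if the larger elements of $t_1,\dots,t_m$ form a weakly increasing sequence (compare \cite{G-G-N}). A \emph{diagram} $\Delta$ on $I$ consists of a simple graph $\Gamma$ with vertex set $I$, a monotone sequence $t_1,\dots,t_m$ with $m\ge0$, and permutations $\gamma_1,\dots,\gamma_s$ of $I$ such that
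$$t_1\cdots t_m\,\gamma_1\cdots\gamma_s=1.$$
Its profile is the tuple of cycle types of the $\gamma_j$. Let $b_i$ be the number of transpositions in the sequence whose larger element is $i$. The \emph{weight} $w(\Delta)\in\Z[[a]]$ is the coefficient of $\prod_iy_i^{b_i}$ in
$$
\prod_{i\in I}G(1)G(y_i)\prod_{\{i,j\}\in\Gamma}F(y_i-y_j).
$$
The \emph{components} of $\Delta$ are the classes of the equivalence relation on $I$ generated by the edges of $\Gamma$ and by the orbits of the $t_i$ and the $\gamma_j$. We call $\Delta$ connected if it has one component.
\end{defn}

If $\Gamma$ has $e$ edges, then every power $a^k$ occurring in $w(\Delta)$ satisfies
\begin{equation}\label{order}
2k\ge m+2e .
\end{equation}
In particular the sum of the weights of all diagrams on $I$ converges in $\Z[[a]]$.

\begin{lem}\label{conn}
For a profile $\Pi$ of degree $n$ we have
$$a^nP_\Pi(1/a)=\frac1{n!}\sum_\Delta w(\Delta),$$
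where $\Delta$ runs through the connected diagrams of profile $\Pi$ on $\{1,\dots,n\}$.
\end{lem}

\begin{proof}
By \eqref{trace} and lemma \ref{central},
$$
a^nZ_\Pi(1/a)=\sum_{\lambda\vdash n}f_\Pi(\lambda)\prod_{h\in\lambda}\frac{G(h)}{h^2}=\frac{\tau(E_nC_\Pi)}{n!}.
$$
We expand the product over $i<j$ in $E_n$ as a sum over graphs. A monomial $J_1^{b_1}\cdots J_n^{b_n}$ is the sum of the products of all monotone sequences with the given numbers $b_i$. Hence $\tau(E_nC_\Pi)$ is the total weight of all diagrams of profile $\Pi$ on $\{1,\dots,n\}$.

A diagram restricts to a connected diagram on each of its components, and its weight is the product of their weights. Conversely, suppose we are given a partition of $\{1,\dots,n\}$ into blocks and a connected diagram on each block. Transpositions from different blocks commute and have different larger elements. So the monotone sequences merge in exactly one way to a monotone sequence, and we obtain a unique diagram with these components. Weights are invariant under order preserving bijections. The exponential formula therefore applies. As the substitution $p_{1,k}\mapsto a^kp_{1,k}$ commutes with the logarithm, the lemma follows.
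\end{proof}

\begin{proof}[Proof of theorem \ref{main}(1)]
Let $\Delta$ be a connected diagram of profile $\Pi$, and let $o$ be the number of orbits of the group generated by the $t_i$ and the $\gamma_j$. The edges of $\Gamma$ must connect these orbits, so $e\ge o-1$. The relation $t_1\cdots t_m\gamma_1\cdots\gamma_s=1$ defines a cover of the sphere of degree $n$, with $o$ connected components and total ramification $m+2g-2$. Its Euler characteristic is at most $2o$, so the Riemann--Hurwitz formula gives
$$m+2g-2\ge 2n-2o .$$
Hence $m+2e\ge2n-2g$. By \eqref{order} and lemma \ref{conn}, only powers $a^k$ with $k\ge n-g$ occur in $a^nP_\Pi(1/a)$.
\end{proof}

\subsection{The first two coefficients}
The first statement of (2) is the Frobenius formula, and the second is the hook formula of \cite[Section 13]{C-M-Z}. We include the short argument.

\begin{proof}[Proof of theorem \ref{main}(2)]
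By Schur's lemma $\sum_\beta\chi^\lambda([\alpha,\beta])=n!\,\chi^\lambda(\alpha)^2/\dim\lambda$. So the number of Hurwitz tuples of profile $\Pi$ with given $\alpha$, transitive or not, is
$$\sum_\beta\tau([\alpha,\beta]C_\Pi)=\sum_{\lambda\vdash n}f_\Pi(\lambda)\chi^\lambda(\alpha)^2 .$$
We have $\sum_\alpha\chi^\lambda(\alpha)^2=n!$. A permutation with a marked $k$-cycle is given by one of $n!/(k\,(n-k)!)$ cycles and a permutation of the remaining letters. So (a) and the orthogonality relations for $\Sy_{n-k}$ give
$$
\frac1{n!}\sum_\alpha m_k(\alpha)\chi^\lambda(\alpha)^2=\frac1k\,\#\{\text{hooks of length $k$ in }\lambda\}.
$$
It follows that
$$
Z_\Pi(x)\equiv\frac1{n!}\sum\ \prod_{k\ge1}\Big(1+\frac xk\Big)^{m_k(\alpha)}\pmod{x^2},
$$
where the sum runs over all Hurwitz tuples of profile $\Pi$. The summand is multiplicative over the orbits of the tuple. By the exponential formula, $P_\Pi(x)$ is congruent modulo $x^2$ to the same expression with the sum restricted to transitive tuples. This is $N_\Pi+S_\Pi x$ modulo $x^2$.
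\end{proof}

\subsection{The zeros and the rectangles}
For special values of $x$ most fixed points drop out of \eqref{bott}.

\begin{proof}[Proof of theorem \ref{main}(3)]
Only partitions $\lambda$ without a hook of length $d$ contribute to $Z(-d^2)$. By (b), such a $\lambda$ has no hook of length divisible by $d$. By (a), we then have $f_\mu(\lambda)=0$ whenever $\mu$ has a part divisible by $d$. Thus the power series $Z(-d^2)$ involves none of the variables $p_{j,k}$ with $d\mid k$, and the same holds for its logarithm. For $d\in D$ the monomial $p_\Pi$ contains one of these variables.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(4)]
Every nonempty partition has a hook of length $1$. So $Z(-1)=1$, and therefore $P'_\Pi(-1)=Z'_\Pi(-1)$. The order of vanishing of $\prod_{h\in\lambda}(1+x/h^2)$ at $x=-1$ is the number of hooks of length $1$, that is, the number of corners of $\lambda$. Hence only the rectangles $\lambda=v^u$ contribute to the derivative, each with the factor $\prod_{h>1}(1-h^{-2})$.

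The $i$-th row from the bottom of $v^u$ has hook lengths $i,\dots,i+v-1$. For $2\le i\le j+1$ we have $\prod_{h=i}^j(1-h^{-2})=\frac{(i-1)(j+1)}{ij}$. So the factor is
$$
\frac{v+1}{2v}\prod_{i=2}^u\frac{(i-1)(i+v)}{i\,(i+v-1)}=\frac12\Big(\frac1u+\frac1v\Big).
$$
Transposing a partition multiplies its character by the sign. As $\Pi$ is even, this gives $f_\Pi(v^u)=f_\Pi(u^v)$. The terms with $1/u$ and with $1/v$ therefore contribute equally, and $P'_\Pi(-1)=R_\Pi$.
\end{proof}

\section{Torus covers in the connected nonvarying strata}

From now on $\Pi$ is an even profile with $g\ge2$. We first determine when theorem \ref{main} gives all the zeros of $P_\Pi$.

\begin{lem}\label{list}
We have $\delta\ge0$, with equality if and only if $\HH_\kappa$ is one of the strata \eqref{seven}.
\end{lem}

\begin{proof}
Let $D'(k)$ be the set of divisors of $k$ which are larger than $2$. If $k\ge3$ is odd, its proper divisors are at most $k/3$. So $|D'(k)|\le k/3\le(k-1)/2$, and $|D'(k)|=(k-1)/2$ only for $k=3$. If $k$ is even, its proper divisors are at most $k/2$, so $|D'(k)|\le k/2-1$. Here equality means that all of $1,\dots,k/2$ divide $k$, that is, $k\in\{2,4,6\}$.

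Let $\epsilon$ be the number of even $k_i$. It is even, because $\sum(k_i-1)$ is. We get
$$
\Big|\bigcup_iD'(k_i)\Big|\le g-1-\frac\epsilon2 .
$$
Equality holds if and only if all $k_i$ lie in $\{2,3,4,6\}$ and the sets $D'(k_i)$ are pairwise disjoint. For $k=2,3,4,6$ these sets are $\emptyset$, $\{3\}$, $\{4\}$, $\{3,6\}$.

If $\epsilon=0$, then $D$ consists of this union and $1$. So $|D|\le g$, with equality exactly for $\kappa=(3)$. If $\epsilon\ge2$, then $D$ consists of the union, $1$ and $2$. So $|D|\le g+1-\epsilon/2\le g$. Equality requires $\epsilon=2$, and it holds exactly for
$$\kappa=(2,2),\ (3,2,2),\ (4,2),\ (4,3,2),\ (6,2),\ (6,4).\qedhere$$
\end{proof}

\subsection{The number of covers}

\begin{thm}\label{count}
Let $\Pi$ be a profile of any degree $n$, with any number of branch points, such that $\HH_\kappa$ is one of the strata \eqref{seven}. Then
$$
N_\Pi=\rho\sum_{uv=n}\frac1u\,f_\Pi(v^u),\qquad S_\Pi=\theta\,N_\Pi,\qquad
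P_\Pi(x)=N_\Pi\prod_{d\in D}\Big(1+\frac x{d^2}\Big).
$$
\end{thm}

\begin{proof}
By theorem \ref{main} and lemma \ref{list}, the polynomial $P_\Pi$ has degree at most $g$, vanishes at the $g$ points $-d^2$ with $d\in D$, and has constant term $N_\Pi$. This proves the last formula. Differentiating it at $0$ gives $S_\Pi=\theta N_\Pi$, and differentiating it at $-1$ gives $R_\Pi=N_\Pi/\rho$.
\end{proof}

\begin{cor}
Let $n$ be a prime, and let $\gamma\in\Sy_n$ have cycle type $(\kappa,1^{n-K})$, with $\HH_\kappa$ in \eqref{seven}. Then the number of transitive pairs $(\alpha,\beta)$ with $[\alpha,\beta]=\gamma$ is $\rho\,(n+1)\,(n-1)!$.
\end{cor}

\begin{proof}
The only rectangles of size $n$ correspond to the trivial and the sign representation. So $R_\kappa(n)$ is $1+1/n$ times the size of the conjugacy class of $\gamma$. The number of pairs is $n!\,N_\kappa(n)$ divided by that size.
\end{proof}

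\begin{rem}
Put $\sigma_j(n):=\sum_{d\mid n}d^j$. By \eqref{stanley}, for the strata \eqref{seven} and $n\ge K$ the number $N_\kappa(n)$ is a linear combination of the functions $n^i\sigma_j(n)$. No coefficients of cusp forms appear, although for $\HH(3,2,1)$ and $\HH(5,3)$ the result of \cite{E-O} allows weights up to $12$. For example
\begin{align*}
N_{(3)}(n)&=\tfrac38\big(\sigma_3(n)-(2n-1)\sigma_1(n)\big),\\
N_{(2,2)}(n)&=\tfrac13\big((n-4)\sigma_3(n)-(n^2-6n+2)\sigma_1(n)\big),\\
N_{(4,2)}(n)&=\tfrac8{45}\big((n-8)\sigma_5(n)-(6n^2-65n+80)\sigma_3(n)\\
&\qquad\qquad+(5n^3-65n^2+120n-32)\sigma_1(n)\big).
\end{align*}
The first two are the known counts in genus $2$. The third gives $128$ surfaces with six squares in $\HH(3,1)$. This agrees with the Frobenius formula, which gives $90\cdot2\,(1-\frac15+\frac19-\frac15)=128$.
\end{rem}

\subsection{Volumes and Siegel--Veech constants}

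\begin{lem}\label{asymp}
For every stratum $\HH_\kappa$ of genus $g\ge2$ we have
$$
2(K+1)\,|\Aut\kappa|\lim_{M\to\infty}M^{-K-1}\sum_{n=K}^MR_\kappa(n)=\frac{2\,\zeta(2g)}{k_1\cdots k_r}.
$$
\end{lem}

\begin{proof}
By \eqref{stanley}, the number $|\Aut\kappa|\,k_1\cdots k_r\,R_\kappa(n)$ is the sum over $uv=n$ of the terms $\pm u^{\ell(\xi)-1}v^{\ell(\eta)}$. If $\eta\ne1$, such a term is at most $(uv)^{K-1}$ in absolute value, so its sum over $uv\le M$ is $O(M^K\log M)$. The term with $\eta=1$ is $u^{r-1}v^K$. As $K+2-r=2g$, we have
$$
\sum_{uv\le M}u^{r-1}v^K=\sum_{u\le M}u^{r-1}\Big(\frac{(M/u)^{K+1}}{K+1}+O\big((M/u)^K\big)\Big)
=\frac{\zeta(2g)}{K+1}M^{K+1}+O(M^K).\qedhere
$$
\end{proof}

\begin{thm}\label{volthm}
For the strata \eqref{seven} we have
$$\Vol\HH_\kappa=\frac{2\,\zeta(2g)\,\rho}{k_1\cdots k_r},\qquad \frac{\pi^2}3\,\carea(\HH_\kappa)=\theta .$$
\end{thm}

\begin{proof}
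Combine \eqref{vol} and \eqref{sv} with theorem \ref{count} and lemma \ref{asymp}.
\end{proof}

Together with \eqref{ekz} we get the following values. The last column agrees with \cite{B} and \cite{C-M}.
$$
\begin{array}{l|l|c|c|c|c}
\text{stratum}&D&\rho&\Vol&\theta&L\\ \hline
\HH(2)&1,3&9/8&\pi^4/120&10/9&4/3\\
\HH(1,1)&1,2&4/3&\pi^4/135&5/4&3/2\\
\HH(3,1)&1,2,4&64/45&16\pi^6/42525&21/16&7/4\\
\HH(2,1,1)&1,2,3&3/2&\pi^6/3780&49/36&11/6\\
\HH(5,1)&1,2,3,6&54/35&\pi^8/36750&25/18&2\\
\HH(3,2,1)&1,2,3,4&8/5&\pi^8/70875&205/144&25/12\\
\HH(5,3)&1,2,3,4,6&288/175&8\pi^{10}/5457375&209/144&9/4
\end{array}
$$

\section{Torus covers in the other strata}

\subsection{The case $\delta=1$}
This case contains the remaining strata $\HH(4)$, $\HH(2,2)$ and $\HH(1,1,1,1)$ of genus $3$. Further examples are $\HH(4,2)$, $\HH(3,3)$ and $\HH(4,1,1)$ in genus $4$, and $\HH(11,1)$, $\HH(7,5)$ and $\HH(5,4,3)$ in genus $7$.

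\begin{thm}\label{one}
If $\delta=1$, then in every degree and for any number of branch points
\begin{equation}\label{rel}
(1+\theta)N_\Pi-S_\Pi=\rho\,R_\Pi .
\end{equation}
Furthermore
$$
\frac{\pi^2}3\,\carea(\HH_\kappa)=1+\theta-\frac{2\,\zeta(2g)\,\rho}{k_1\cdots k_r\,\Vol\HH_\kappa}.
$$
\end{thm}

\begin{proof}
By parts (1) to (3) of theorem \ref{main},
$$P_\Pi(x)=\big(N_\Pi+(S_\Pi-\theta N_\Pi)\,x\big)\prod_{d\in D}\Big(1+\frac x{d^2}\Big).$$
We differentiate at $x=-1$ and use part (4) to get \eqref{rel}. The second formula follows by summing \eqref{rel} over the degrees and applying \eqref{vol}, \eqref{sv} and lemma \ref{asymp}.
\end{proof}

For example, the known volume $\pi^6/4860$ of $\HH(1,1,1,1)$ gives $\frac{\pi^2}3\carea=\frac94-\frac67=\frac{39}{28}$, and hence the known value $L=53/28$.

Four of the strata with $\delta=1$ consist of two nonvarying components. For these \eqref{rel} determines the number of square-tiled surfaces in each component from the total number. We indicate the contribution of a component to $N_\kappa(n)$ by a superscript.

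\begin{cor}
In every degree $n\ge K$ we have
\begin{align*}
\tfrac{16}{25}N^{\mathrm{hyp}}+\tfrac{21}{25}N^{\mathrm{odd}}&=\tfrac{25}{24}R_{(5)}(n)&&\text{in }\HH(4),\\
\tfrac59N^{\mathrm{hyp}}+\tfrac89N^{\mathrm{odd}}&=\tfrac98R_{(3,3)}(n)&&\text{in }\HH(2,2),\\
\tfrac7{16}N^{\mathrm{hyp}}+\tfrac{15}{16}N^{\mathrm{nonhyp}}&=\tfrac{64}{45}R_{(4,4)}(n)&&\text{in }\HH(3,3),\\
\tfrac{16}{25}N^{\mathrm{even}}+\tfrac{21}{25}N^{\mathrm{odd}}&=\tfrac{75}{64}R_{(5,3)}(n)&&\text{in }\HH(4,2).
\end{align*}
\end{cor}

\begin{proof}
By \cite{E-K-Z}, \cite{C-M} and \cite{Y-Z}, the sum $L$ is the same for all Teichm\"uller curves in any one of these eight components. In the order of the statement, its values are
$$\tfrac95,\ \tfrac85;\qquad 2,\ \tfrac53;\qquad \tfrac52,\ 2;\qquad \tfrac{32}{15},\ \tfrac{29}{15}.$$
The number of automorphisms is constant on each $SL_2(\Z)$-orbit. So by \eqref{ekz} the contribution of a component to $S_\kappa(n)$ is $L-\frac1{12}\sum(k_i-1/k_i)$ times its contribution to $N_\kappa(n)$. We insert this into \eqref{rel}.
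\end{proof}

\subsection{The general case}
In the Frobenius formula all partitions occur. Theorem \ref{main} shows that only those with few corners are needed for the connected counts.

\begin{prop}
Let $\Pi$ be an even profile. Let $\widetilde P_\Pi$ be defined like $P_\Pi$, but with all sums over $\lambda$ restricted to partitions with at most $\delta+1$ corners. Expand
$$
\widetilde P_\Pi(y-1)\prod_{d\in D}\Big(1+\frac{y-1}{d^2}\Big)^{-1}=\sum_{j\ge0}q_jy^j
$$
at $y=0$. Then
$$N_\Pi=\sum_{j=0}^\delta q_j,\qquad S_\Pi=\sum_{j=0}^\delta(\theta+j)\,q_j .$$
\end{prop}

\begin{proof}
At $x=y-1$ the contribution to $Z(x)$ of a partition with more than $\delta+1$ corners is divisible by $y^{\delta+2}$. Hence $\widetilde P_\Pi(y-1)\equiv P_\Pi(y-1)$ modulo $y^{\delta+2}$. By theorem \ref{main} we can write $P_\Pi(x)=Q(x)\prod_{d\in D}(1+x/d^2)$, with a polynomial $Q$ of degree at most $\delta$. The product has a simple zero at $x=-1$. So $Q(y-1)\equiv\sum q_jy^j$ modulo $y^{\delta+1}$, and therefore $Q(y-1)=\sum_{j=0}^\delta q_jy^j$. Finally $N_\Pi=Q(0)$ and $S_\Pi=\theta Q(0)+Q'(0)$.
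\end{proof}

For $\delta=0$ this is theorem \ref{count}. For large $\delta$ it is a reduction and not a closed formula.

\begin{thebibliography}{G-G-N}

\bibitem[A-B]{A-B} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).

\bibitem[B]{B} M. Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. 11 (2007).

\bibitem[B-N]{B-N} S. Boissi\`ere, M. A. Nieper-Wisskirchen, \emph{Generating series in the cohomology of Hilbert schemes of points on surfaces}, arXiv:math/0610837.

\bibitem[C-O]{C-O} E. Carlsson, A. Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012).

\bibitem[C-M]{C-M} D. Chen, M. M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012).

\bibitem[C-M-Z]{C-M-Z} D. Chen, M. M\"oller, D. Zagier, \emph{Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. 31 (2018).

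\bibitem[E-S]{E-S} G. Ellingsrud, S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem[E-K-Z]{E-K-Z} A. Eskin, M. Kontsevich, A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).

\bibitem[E-M-S]{E-M-S} A. Eskin, H. Masur, M. Schmoll, \emph{Billiards in rectangles with barriers}, Duke Math. J. 118 (2003).

\bibitem[E-O]{E-O} A. Eskin, A. Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001).

\bibitem[G-G-N]{G-G-N} I. P. Goulden, M. Guay-Paquet, J. Novak, \emph{Monotone Hurwitz numbers in genus zero}, Canad. J. Math. 65 (2013).

\bibitem[J-K]{J-K} G. James, A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

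\bibitem[J]{J} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974).

\bibitem[N-Y]{N-Y} H. Nakajima, K. Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. 162 (2005).

\bibitem[N-O]{N-O} N. Nekrasov, A. Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[NV]{NV} \emph{Nonvarying and varying strata of Abelian differentials}, preprint, arXiv:2612.17279.

\bibitem[St]{St} R. P. Stanley, \emph{Irreducible symmetric group characters of rectangular shape}, S\'em. Lothar. Combin. 50 (2004), B50d.

\bibitem[V]{V} E. Vasserot, \emph{Sur l'anneau de cohomologie du sch\'ema de Hilbert de $\C^2$}, C. R. Acad. Sci. Paris 332 (2001).

\bibitem[W-Z]{W-Z} Z.-L. Wang, J. Zhou, \emph{Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms}, arXiv:2612.16413.

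\bibitem[Y-Z]{Y-Z} F. Yu, K. Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. 7 (2013).

\end{thebibliography}

\end{document}
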